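\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Domains with Hermitian Kobayashi metric]{On domains whose Kobayashi
metric is Hermitian near one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an old question whether a domain whose Kobayashi metric is Hermitian
must be covered by the ball. We answer it affirmatively for all bounded
pseudoconvex domains in $\C^n$ with $\mathcal C^2$ boundary. The metric need
only be Hermitian near one strictly pseudoconvex boundary point. For complete
K\"ahler metrics we also treat domains with very rough boundary.
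\end{abstract}

\maketitle

\section{Introduction}

Denote by $\Delta$ the unit disc and by $\B^n$ the unit ball of $\C^n$. The
\textit{Kobayashi metric} of a domain $\Omega\subset\C^n$ is
\[
k_\Omega(z;v):=\inf\{|\lambda| \colon f\colon\Delta\to\Omega
\textrm{ holomorphic},\ f(0)=z,\ \lambda f'(0)=v\}.
\]
We call it \textit{Hermitian} on an open set if there
$k_\Omega(z;v)^2=\sum g_{j\bar k}(z)v_j\bar v_k$ for a Hermitian metric $g$.
On the ball, $g$ is the K\"ahler metric $g_{\B}$ with potential
$b(z):=-\log(1-|z|^2)$ and holomorphic sectional curvature $-4$. Holomorphic
coverings preserve the Kobayashi metric, so it is K\"ahler on every domain
covered by the ball.

The converse has been studied since the work of Wong \cite{Wo} and Stanton
\cite{St}, who characterized the ball under the extra assumption that the
Kobayashi and Carath\'eodory metrics agree (at one point, in \cite{St}). By
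Lempert's theorem \cite{Lem} this settles the convex case. Without such an
assumption, the best result known to us is:

\begin{thm}[Gaussier--Zimmer \cite{GZ}]
If the Kobayashi metric of a bounded strictly pseudoconvex domain with
$\mathcal C^2$ boundary is K\"ahler, then the domain is covered by the ball.
\end{thm}

Related results for the Carath\'eodory metric and for K\"ahler--Berwald metrics
are in \cite{DWW, GeZ}. They too concern the strictly pseudoconvex case. This
leaves the following question.

\begin{question}\label{Q}
If the Kobayashi metric of a bounded pseudoconvex domain is Hermitian, is the
domain covered by the ball?
\end{question}

Recall that a bounded domain is \textit{taut} if every locally uniform limit
of holomorphic discs in it lies either in the domain or in its boundary. Taut
domains are pseudoconvex, and on them the infimum defining $k_\Omega$ is
attained \cite{JP}. Our main result is as follows.

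\begin{thm}\label{main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded taut domain whose boundary is
$\mathcal C^2$ and strictly pseudoconvex near a point $p$. If $k_\Omega$ is a
Hermitian metric of class $\mathcal C^2$ on $U\cap\Omega$ for some
neighborhood $U$ of $p$, then $\Omega$ is holomorphically covered by $\B^n$.
If $\partial\Omega$ is $\mathcal C^\infty$ near $p$, no regularity of the
Hermitian metric has to be assumed.
\end{thm}

A bounded pseudoconvex domain with $\mathcal C^2$ boundary is taut \cite{KR},
and it is strictly convex at any boundary point farthest from the origin.
Hence:

\begin{cor}
The Kobayashi metric of a bounded pseudoconvex domain with $\mathcal C^2$
boundary is a $\mathcal C^2$ Hermitian metric if and only if the domain is
covered by the ball.
\end{cor}

Compared with \cite{GZ}, we thus drop the K\"ahler condition, allow weakly
pseudoconvex points of any type, and use the metric near one point only. One
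cannot conclude that $\Omega$ is the ball itself, because of the examples of
Burns and Shnider \cite{BS}.

We begin with the idea of Joo and Kim \cite{JK}: compose extremal maps with
inverse dilations, and study the limit of this ``reverse'' scaling sequence on
the model domain. Their extremal maps come from the squeezing function; ours
are Lempert's left inverses. The outcome is that, in certain directions near
$p$, the metric $k_\Omega$ \textit{equals} the Kobayashi metric of a convex
domain. Under stronger hypotheses such a localization is due to Huang
\cite{Hu} (see also \cite{BFW}), and it is used in \cite{GZ} to compute the
curvature near the boundary.

From there \cite{GZ} proceeds by a Hartogs-type theorem, which needs the whole
boundary. We instead construct a map $\B^n\to\Omega$ and prove that it is a
covering. For this we use a lower bound for the K\"ahler--Einstein volume in
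terms of the Kobayashi metric. A bound of this kind is due to Zhang \cite{Zh},
who applied it to compact K\"ahler manifolds. The method, a variational problem
for discs, comes from the recent proof of Kobayashi's ampleness conjecture (see
\cite{Iw}). We claim neither as ours, but we prove in full the version for
domains that we need.

In the last section we answer Question \ref{Q} for complete K\"ahler metrics
under a mild integrability condition, with no smooth boundary point at all. We
do not settle it for completely arbitrary domains.

\section{Construction of the scaling sequence}

Let $\Omega$, $p$ and $U$ be as in Theorem \ref{main}. Choose a strictly
plurisubharmonic local defining function $r$, and take its Levi polynomial at
$p$ as first coordinate. After a linear change of the other coordinates we
have a holomorphic chart $q=(w,z)\in\C\times\C^{n-1}$, centered at $p$, in
which
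\[
r=\re w+c|w|^2+|z|^2+o(|q|^2),\qquad c>0.
\]
Write $B_s=\{|q|<s\}$. Fix $\varepsilon,c_0>0$ such that
$\overline{B_{3\varepsilon}}$ lies in the chart and in $U$, and such that on
this ball $r$ has positive definite real Hessian and
$r\ge\re w+c_0|q|^2$. Let $\chi$ be smooth, convex and nondecreasing, with
$\chi=0$ on $[0,4\varepsilon^2]$ and
$\chi(9\varepsilon^2)>\sup_{B_{3\varepsilon}}|r|$. Put
\[
D:=\{q\in B_{3\varepsilon}\colon r(q)+\chi(|q|^2)<0\}.
\]
This is a bounded strongly convex domain, of class $\mathcal C^\infty$ if $r$
is. It satisfies
\begin{equation}\label{D}
\Omega\cap B_{2\varepsilon}\subset D\subset\Omega,\qquad
\re w<-c_0|q|^2\ \textrm{ on } D.
\end{equation}

Define the dilations $\alpha_j(w,z):=(jw,\sqrt j\,z)$, and set
\[
D_j:=\alpha_j(D),\qquad S:=\{\re w+|z|^2<0\}.
\]
Since $j\,r\circ\alpha_j^{-1}\to\re w+|z|^2$ locally uniformly, we have:
\begin{enumerate}
\item each compact subset of $S$ lies in $D_j$ for large $j$;
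\item every limit of points $q_j\in D_j$ lies in $\overline S$;
\item $D_j\subset\{\re w<-c_0|z|^2\}$ for all $j$, by \eqref{D}.
\end{enumerate}
Let $a:=(-1,0,\dots,0)$ and $e:=(0,1,0,\dots,0)$. The model $S$ is
biholomorphic to the ball, and for $v=(v_0,v')\in\C\times\C^{n-1}$,
\begin{equation}\label{kS}
k_S(a;v)^2=\tfrac14|v_0|^2+|v'|^2 .
\end{equation}

The maps to be scaled are supplied by the next theorem. The dot denotes the
bilinear pairing on $\C^n$.

\begin{thm}[Lempert \cite{Lem}, Royden--Wong; see \cite{JP}, Chapter 11]
\label{LRW}
Let $G\subset\C^n$ be a bounded convex domain, $y\in G$ and $v\ne0$. There are
holomorphic maps $\varphi\colon\Delta\to G$, $h\colon G\to\Delta$ and a map
$\psi\in H^1(\Delta,\C^n)$ such that:
\begin{enumerate}
\item $\varphi(0)=y$ and $\varphi'(0)=v/k_G(y;v)$;
\item $\re\big[\bar\zeta\,\psi(\zeta)\cdot(q-\varphi(\zeta))\big]<0$ for
almost every $\zeta\in\partial\Delta$ and all $q\in G$;
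\item $h(q)$ is the only zero in $\Delta$ of
$\zeta\mapsto\psi(\zeta)\cdot(q-\varphi(\zeta))$.
\end{enumerate}
In particular $h\circ\varphi=\mathrm{id}$ and $|dh(y)v|=k_G(y;v)$.
\end{thm}

We call $(\varphi,\psi,h)$ a \textit{Lempert triple} for $(G,y,v)$.

\section{Convergence of the reverse scaling sequence $\{h_j\}$}

The part of $D$ away from $p$ is sent to infinity by $\alpha_j$. The point of
the next proposition is that the left inverses can be controlled even there.

\begin{prop}\label{small}
Let $j\to\infty$ through any infinite set, let $a_j\to a$ and $v_j\to e$, and
let $(\varphi_j,\psi_j,h_j)$ be Lempert triples for $(D_j,a_j,v_j)$. Then
$h_j\circ\alpha_j\to0$ uniformly on $D\setminus B_\varepsilon$.
\end{prop}

\begin{proof}
Take any points $(w_j,z_j)\in D\setminus B_\varepsilon$ and put
$q_j=\alpha_j(w_j,z_j)$. It suffices to find a subsequence along which
$h_j(q_j)\to0$.

The function $\re[\bar\zeta\,\psi_j\cdot(\varphi_j-a_j)]$ is positive almost
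everywhere on $\partial\Delta$, and its mean is
$\re[\psi_j(0)\cdot\varphi_j'(0)]$. Multiplying $\psi_j$ by a positive
constant, we make this mean equal to $1$. For large $j$, the domain $D_j$
contains a ball of fixed radius $\sigma$ about $a_j$. Letting $q$ range over
this ball in Theorem \ref{LRW}(2) gives
\[
\sigma|\psi_j|\le\re[\bar\zeta\,\psi_j\cdot(\varphi_j-a_j)]
\quad\textrm{a.e. on }\partial\Delta .
\]
So $\{\psi_j\}$ is bounded in $H^1$. Property (3) of the domains $D_j$ shows
that $\{\varphi_j\}$ is locally bounded. After passing to a subsequence,
$\varphi_j\to\varphi$ and $\psi_j\to\psi$ locally uniformly on $\Delta$, and
$h_j\to h$ locally uniformly on $S$. We have $\varphi(0)=a$ and $h(a)=0$, so
the maximum principle gives $\varphi(\Delta)\subset S$ and
$h(S)\subset\Delta$. Moreover $h\circ\varphi=\mathrm{id}$.

Now $\varphi'(0)=\lambda e$ with $\lambda\ge0$. The Schwarz lemma gives
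$k_S(a;\varphi'(0))\le1$ and $|dh(a)v|\le k_S(a;v)$. As
$\lambda\,dh(a)e=1$, formula \eqref{kS} forces $\lambda=dh(a)e=1$. The linear
form $dh(a)$ therefore attains its norm at $e$, and \eqref{kS} yields
\begin{equation}\label{hw}
\frac{\partial h}{\partial w}(a)=0 .
\end{equation}

Put $F(\zeta,q)=\psi(\zeta)\cdot(q-\varphi(\zeta))$, and let $A$ be the first
component of $\psi$. In the limit, $F(h(q),q)=0$ on $S$. Differentiation in
$w$ gives
\begin{equation}\label{A}
A(h(q))=-\frac{\partial F}{\partial\zeta}(h(q),q)\,
\frac{\partial h}{\partial w}(q).
\end{equation}
By \eqref{hw}, $A(0)=0$. We claim that $A\not\equiv0$. The number
$\frac{\partial F}{\partial\zeta}(0,a)=-\psi(0)\cdot\varphi'(0)$ has real part
$-1$. So if $A\equiv0$, then \eqref{A} shows that $\partial h/\partial w$
vanishes near $a$, hence on $S$. For every $z\in\C^{n-1}$ the $w$-slice of $S$
is a half-plane. Thus $h$ would be a bounded entire function of $z$ alone,
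hence constant. This contradicts $h\circ\varphi=\mathrm{id}$.

Finally, $|w_j|\ge c_0\varepsilon^2$ by \eqref{D}, and $z_j$ is bounded. Hence
$jw_j\to\infty$ and $q_j/(jw_j)\to(1,0,\dots,0)$, so that
\[
\frac1{jw_j}\,\psi_j(\zeta)\cdot(q_j-\varphi_j(\zeta))\longrightarrow A(\zeta)
\]
locally uniformly on $\Delta$. By Hurwitz's theorem the left side has a zero
that tends to $0$. By Theorem \ref{LRW}(3) this zero is $h_j(q_j)$.
\end{proof}

This lets us pass from $D$ to $\Omega$ with no error term.

\begin{prop}\label{local}
There is a nonempty open set $\mathcal U\subset D\times(\C^n\setminus\{0\})$,
invariant under nonzero scalar multiplication of the vector, on which
$k_\Omega=k_D$.
\end{prop}

\begin{proof}
Let $Z$ denote the original coordinates of $\C^n\supset\Omega$, and let $R$ be
the diameter of $\Omega$. Choose $\eta>0$ such that $|Z-Z(y)|/R\ge\eta$ on
$\Omega\setminus B_\varepsilon$ for all $y\in B_{\varepsilon/2}$.

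For all large $j$, every Lempert triple for $(D_j,y',v')$ with $|y'-a|<1/j$
and $|v'-e|<1/j$ satisfies $|h\circ\alpha_j|\le\eta$ on
$D\setminus B_\varepsilon$. Otherwise we would get a sequence contradicting
Proposition \ref{small}. Fix a large $j$ and pull these pairs $(y',v')$ back by
$\alpha_j$. We obtain an open set of pairs $(y,v)$ with
$y\in D\cap B_{\varepsilon/2}$, each of which has a holomorphic function
$H\colon D\to\Delta$ with
\[
H(y)=0,\qquad |dH(y)v|=k_D(y;v),\qquad
|H|\le\eta\ \textrm{ on }D\setminus B_\varepsilon .
\]
For such a pair define
\[
P:=\begin{cases}
\max\{\log|H|,\ \log(|Z-Z(y)|/R)\}&\textrm{on }\Omega\cap B_{2\varepsilon},\\
\log(|Z-Z(y)|/R)&\textrm{on }\Omega\setminus B_\varepsilon .
\end{cases}
\]
The two formulas agree on the overlap, so $P$ is a nonpositive
plurisubharmonic function on $\Omega$.

Let $f\colon\Delta\to\Omega$ be holomorphic with $f(0)=y$. Then
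$P\circ f\le\log|\zeta|+O(1)$ near $0$, and so $P\circ f\le\log|\zeta|$ on
$\Delta$ by the maximum principle. In particular $|(H\circ f)'(0)|\le1$. This
proves $k_\Omega(y;v)\ge|dH(y)v|=k_D(y;v)$. The opposite inequality holds
because $D\subset\Omega$. By homogeneity we may add all nonzero multiples of
$v$.
\end{proof}

\section{A lower bound for the K\"ahler--Einstein volume}

We use the following results of Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}. On
a bounded pseudoconvex domain $\Omega$ there is a unique real-analytic
function $u=u_\Omega$ such that $g_E:=(u_{j\bar k})$ is a complete K\"ahler
metric and
\[
\det(u_{j\bar k})=e^{(n+1)u}.
\]
For the ball, $u=b$. The volume form with density $e^{(n+1)u}$ is
biholomorphically invariant. If smooth strictly pseudoconvex domains
$\Omega_j$ increase to $\Omega$, then $u_{\Omega_j}\to u_\Omega$. If $\Omega$
itself is smooth and strictly pseudoconvex, then $-e^{-u}$ is a defining
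function of class $\mathcal C^2(\overline\Omega)$. We also use the Schwarz
lemma for volume forms \cite{Yau}: every holomorphic map
$\Phi\colon\B^n\to\Omega$ satisfies
\begin{equation}\label{schwarz}
e^{(n+1)u\circ\Phi}\,|\det\Phi'|^2\le e^{(n+1)b}.
\end{equation}

Here is the form of the volume inequality of \cite{Zh} that we need.

\begin{prop}\label{volume}
Let $\Omega$ be a bounded pseudoconvex domain, $x\in\Omega$, and $\gamma$ a
positive definite Hermitian form with $k_\Omega(x;v)^2\ge\gamma(v,v)$ for all
$v$. Then $e^{(n+1)u_\Omega(x)}\ge\det\gamma$.
\end{prop}

\begin{proof}
The hypothesis passes to subdomains containing $x$. By exhaustion we may
assume that $\Omega$ is smooth and strictly pseudoconvex. Let $\mathcal F$ be
the family of holomorphic maps $f\colon\Delta\to\Omega$ with $f(0)=x$. Fix
$0<\lambda<1$ and make a linear change of coordinates that turns
$\lambda^2\gamma$ into the Euclidean form. Then $|f'(0)|\le\lambda$ for all
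$f\in\mathcal F$. It suffices to prove $u(x)\ge0$ in these coordinates, for we
may then let $\lambda\to1$.

Let $\delta$ be the distance to $\partial\Omega$, and let $\varrho$ be a smooth
defining function that is plurisubharmonic near $\overline\Omega$. Since
$-e^{-u}$ is a $\mathcal C^2$ defining function of a strictly pseudoconvex
domain, $u+\log(-\varrho)$ is continuous on $\overline\Omega$, and
\begin{equation}\label{bounds}
|\nabla u|\le C\delta^{-1},\qquad|\nabla^2u|\le C\delta^{-2},\qquad
(u_{j\bar k})\ge C^{-1}\mathrm{Id}.
\end{equation}
Put $u=+\infty$ on $\partial\Omega$. Below, $\int$ denotes the mean over
$\partial\Delta$, and $f^*$ the boundary values of $f$.

\smallskip
\textit{Step 1: an extremal disc.} For $f\in\mathcal F$ set
\[
I(f):=\sup_{s<1}\int u(f(s\zeta))=\lim_{s\to1}\int u(f(s\zeta)).
\]
We claim that $I(f)=\int u(f^*)$. By bounded convergence it is enough to check
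the corresponding identity for $-\log(-\varrho)$ in place of $u$. One
inequality is Fatou's lemma. The other holds because $-\log(-\varrho)$ is the
increasing limit, as $\tau\downarrow0$, of the functions
$-\log(\tau-\varrho)$, which are plurisubharmonic and continuous on
$\overline\Omega$.

The family $\mathcal F$ is compact, and $I$ is lower semicontinuous on it.
Hence $J(f):=I(f)-b(f'(0))$ attains its minimum at some $f\in\mathcal F$.
Comparison with the constant disc gives
\begin{equation}\label{J}
J(f)\le u(x).
\end{equation}
In particular $f^*\in\Omega$ almost everywhere, and $u(f^*)$ and
$\log\delta(f^*)$ are integrable.

\smallskip
\textit{Step 2: a frame along the disc.} Let $G(\zeta)$ be the Hermitian matrix
for which $v^*G(\zeta)v$ is the squared $g_E$-length of $v$ at $f^*(\zeta)$. Fix
$N>0$ and put $m=\min\{1,N\delta(f^*)\}$. The matrix function $m^2G^{-1}$ is
bounded, and the logarithm of its determinant is integrable. The factorization
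theorem of Wiener and Masani \cite{WM} gives a holomorphic matrix function
$E\in H^2(\Delta)$ with $EE^*=m^2G^{-1}$ almost everywhere on $\partial\Delta$
and
\begin{equation}\label{det}
\log|\det E(0)|^2=\int\log\det(m^2G^{-1})=2n\int\log m-(n+1)I(f).
\end{equation}
Then $E^*GE=m^2\,\mathrm{Id}$. By \eqref{bounds} we have
$|E|\le C'N\delta(f^*)$ on $\partial\Delta$, so $E$ is bounded.

\smallskip
\textit{Step 3: the second variation.} Let $\xi$ be a column of $E$, and put
$f_t(\zeta)=f(\zeta)+t\zeta\xi(\zeta)$ for small $t\in\C$. Almost everywhere
$f_t^*\in\Omega$ and $\delta(f_t^*)\ge\delta(f^*)/2$. The function
$\varrho\circ f_t$ is defined, bounded and subharmonic on $\Delta$, with
negative boundary values. So $f_t\in\mathcal F$.

By \eqref{bounds} we may differentiate $I(f_t)=\int u(f_t^*)$ twice under the
integral sign. Since $J(f_t)$ is minimal at $t=0$,
\[
0\le\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}J(f_t)
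=\int m^2-\sum b_{j\bar k}(f'(0))\,\xi_j(0)\overline{\xi_k(0)} .
\]
Thus every column of $E(0)$ has length at most $1$ for the metric $g_{\B}$ at
the point $f'(0)$. Hadamard's inequality gives
\[
e^{(n+1)b(f'(0))}\,|\det E(0)|^2\le1 .
\]
Together with \eqref{det}, this says $(n+1)J(f)\ge2n\int\log m$. The right
side tends to $0$ as $N\to\infty$, by dominated convergence. So $J(f)\ge0$,
and \eqref{J} gives $u(x)\ge0$.
\end{proof}

The next consequence takes the place of the surjectivity argument in
\cite{JK}. For strictly convex targets compare Graham \cite{Gr}.

\begin{prop}\label{cover}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain. If
$\Phi\colon\B^n\to\Omega$ is holomorphic and
$k_\Omega(\Phi(0);\Phi'(0)v)=|v|$ for all $v$, then $\Phi$ is a covering map.
\end{prop}

\begin{proof}
Put $s=(n+1)(u\circ\Phi-b)+\log|\det\Phi'|^2$. This function is smooth near
$0$, and $e^s=\det(\Phi^*g_E)/\det g_{\B}$. By \eqref{schwarz}, $s\le0$.
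Proposition \ref{volume}, applied with $\gamma(v,v)=|\Phi'(0)^{-1}v|^2$, gives
$s(0)\ge0$.

Let $L$ be the trace of $\partial\bar\partial$ with respect to $g_{\B}$. Near
$0$, the arithmetic--geometric mean inequality yields
\[
Ls=(n+1)\big(\tr_{g_{\B}}\Phi^*g_E-n\big)\ge n(n+1)(e^{s/n}-1)\ge(n+1)s .
\]
By the strong maximum principle $s\equiv0$ near $0$. Equality then holds
throughout, so $\Phi^*g_E=g_{\B}$ near $0$. By analyticity this holds on all
of $\B^n$. A local isometry from a complete manifold to a connected manifold
is a covering map.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $k_\Omega^2=g$ on $U\cap\Omega$. Let $\mathcal U$ be as in Proposition
\ref{local}, and choose a nonempty product of open sets
$W\times\mathcal V\subset\mathcal U$.

If $\partial\Omega$ is $\mathcal C^\infty$ near $p$, then $k_D$ is
$\mathcal C^\infty$ off the zero section \cite{Lem}. The coefficients of a
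Hermitian form are fixed linear combinations of its values at finitely many
vectors of $\mathcal V$, so $g$ is then automatically smooth on $W$. In either
case of the theorem, $g$ is of class $\mathcal C^2$ on $W$.

\smallskip
\textit{Step 1: $g$ is complex hyperbolic on $W$.} Let
$(y,v)\in W\times\mathcal V$, and let $(\varphi,\psi,h)$ be a Lempert triple
for $(D,y,v)$. For $\zeta$ in a small disc $\Delta'$ about $0$ we have
$\varphi(\zeta)\in W$ and $(\varphi(\zeta),\varphi'(\zeta))\in\mathcal U$.
Since $h\circ\varphi=\mathrm{id}$, the pullback $\varphi^*g$ is the Poincar\'e
metric on $\Delta'$.

Let $\beta$ be a Poincar\'e geodesic segment in $\Delta'$. Let $c$ be a curve
that is $\mathcal C^1$-close to $\varphi\circ\beta$ and has the same endpoints.
The velocity of $c$ lies in $\mathcal U$, so its $g$-length equals its
$k_D$-length. This is at least the Poincar\'e length of $h\circ c$, hence at
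least that of $\beta$. Therefore $\varphi\circ\beta$ is a geodesic of $g$. It
follows that $\varphi(\Delta')$ is a totally geodesic complex curve of Gaussian
curvature $-4$.

Let $\nabla$ and $\mathrm{Rm}$ be the Levi-Civita connection and curvature of
$g$, and let $\mathsf J$ be the complex structure. The complex structure of a
Riemann surface is parallel for every conformal metric. So the real vector $X$
corresponding to $v$ satisfies
\begin{equation}\label{poly}
(\nabla_X\mathsf J)X=0,\qquad
\mathrm{Rm}(X,\mathsf JX,\mathsf JX,X)=-4|X|^4 .
\end{equation}
These identities are polynomial in $X$ and hold on an open set. Hence they
hold for all $X$, at every point of $W$. The first one says that
$(\nabla_X\mathsf J)Y$ is skew in $X$ and $Y$, whence
\[
(\nabla_{\mathsf JX}\mathsf J)Y=-(\nabla_Y\mathsf J)\mathsf JX
=\mathsf J(\nabla_Y\mathsf J)X=-\mathsf J(\nabla_X\mathsf J)Y .
\]
On the other hand, integrability of $\mathsf J$ gives
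$(\nabla_{\mathsf JX}\mathsf J)Y=\mathsf J(\nabla_X\mathsf J)Y$. Thus
$\nabla\mathsf J=0$, and $g$ is K\"ahler on $W$. By \eqref{poly} its
holomorphic sectional curvature is $-4$.

Being K\"ahler--Einstein, $g$ is real-analytic \cite{DK}, and it is locally
holomorphically isometric to $g_{\B}$. So there is a biholomorphism $\Psi$ from
a neighborhood of $0\in\B^n$ onto an open subset of $W$ with
$\Psi^*g=g_{\B}$. Put $x=\Psi(0)$.

\smallskip
\textit{Step 2: $\Psi$ extends to the ball.} Let $v\in\C^n$ with $|v|=1$. Then
$k_\Omega(x;\Psi'(0)v)=1$. By tautness there is a holomorphic map
$f_v\colon\Delta\to\Omega$ with $f_v(0)=x$ and $f_v'(0)=\Psi'(0)v$.

The map $\hat f=\Psi^{-1}\circ f_v$ is defined near $0$. It does not increase
length from the Poincar\'e metric to $g_{\B}$, because $g=k_\Omega^2$ on $W$.
Measuring the images of radial segments, we get $|\hat f(\zeta)|\le|\zeta|$
near $0$. Thus the norm of the holomorphic map $\hat f(\zeta)/\zeta$ has a
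maximum at $0$, where the map takes the value $v$. So this map is constant,
and $f_v(\zeta)=\Psi(\zeta v)$ for small $\zeta$.

In the original coordinates of $\C^n$, expand $\Psi=\sum P_m$ in homogeneous
polynomials. Then $f_v(\zeta)=\sum P_m(v)\zeta^m$. By Cauchy's estimates,
$|P_m(v)|\le\sup_\Omega|Z|$ for all $m$ and all unit vectors $v$. The series
therefore converges on $\B^n$ to a holomorphic map $\Phi$, and
$\Phi(\zeta v)=f_v(\zeta)\in\Omega$.

\smallskip
We have obtained a holomorphic map $\Phi\colon\B^n\to\Omega$ with
$k_\Omega(\Phi(0);\Phi'(0)v)=|v|$ for all $v$. By Proposition \ref{cover} it is
a covering map. Theorem \ref{main} is proved. \hfill$\Box$

\section{A remark for the case of rough boundary}

When the metric is complete and K\"ahler, the strictly pseudoconvex point can
be replaced by a weak condition on the \textit{squeezing function}. Recall
that $s_\Omega(z)$ is the supremum of those $s$ for which there is an
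injective holomorphic map $F\colon\Omega\to\B^n$ with $F(z)=0$ and
$s\B^n\subset F(\Omega)$. Let $dV$ be Lebesgue measure.

\begin{thm}\label{rough}
Let $\Omega\subset\C^n$ be a bounded domain with
$\int_\Omega s_\Omega^{-\tau}\,dV<\infty$ for some $\tau>0$. If $k_\Omega$ is a
complete K\"ahler metric of class $\mathcal C^2$, then $\Omega$ is covered by
the ball.
\end{thm}

The integrability condition holds if $s_\Omega$ has a positive lower bound. As
$s_\Omega\ge\operatorname{dist}(\cdot,\partial\Omega)/\operatorname{diam}\Omega$,
it also holds whenever $\partial\Omega$ has upper Minkowski dimension less than
$2n$. This includes all Lipschitz and H\"older boundaries.

\begin{proof}
Completeness implies that $\Omega$ is taut \cite{JP}. Write $k_\Omega^2=g$, let
$L$ be the trace of $\partial\bar\partial$ with respect to $g$, and put
\[
Q:=\frac1{n+1}\log\det g,\qquad\theta:=u_\Omega-Q .
\]
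Proposition \ref{volume} gives $\theta\ge0$. We shall show that $\theta\le0$.

First we recall why the holomorphic sectional curvature of $g$ is at least $-4$
\cite{Wo}. For an extremal disc $f$, the function
$|f'|_g^2\,(1-|\zeta|^2)^2$ attains its maximum $1$ at $0$. So the Gaussian
curvature of $f^*g$ at $0$ is at least $-4$, and it does not exceed the
holomorphic sectional curvature in the direction $f'(0)$.

On a K\"ahler manifold the scalar curvature is a fixed positive multiple of
the mean of the holomorphic sectional curvature. Reading off the constant from
the ball, we get
\begin{equation}\label{LQ}
LQ\le n ,
\end{equation}
with equality at a point only if all holomorphic sectional curvatures there
are $-4$. With $\kappa=(n+1)/n$, the arithmetic--geometric mean inequality
gives
\begin{equation}\label{Ltheta}
L\theta=\tr_gg_E-LQ\ge n(e^{\kappa\theta}-1).
\end{equation}

Put $M(t)=\int_\Omega e^{t\theta}\,dV$. Let $F$ and $s$ be as in the definition
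of $s_\Omega(z)$. Then $k_\Omega(z;v)\ge|F'(z)v|$, so
$\det g(z)\ge|\det F'(z)|^2$. Applying \eqref{schwarz} to $F^{-1}(s\,\cdot)$
gives $e^{(n+1)u(z)}\le s^{-2n}|\det F'(z)|^2$. Therefore
$e^{(n+1)\theta}\le s_\Omega^{-2n}$, and $M(t_0)<\infty$ for some $t_0>0$.

Suppose that $t>0$ and $M(t)<\infty$. Put $\Theta=t\theta-(n+1)Q$ and
$d\mu=\det g\,dV$, so that $e^\Theta d\mu=e^{t\theta}dV$. By \eqref{LQ} and
\eqref{Ltheta},
\[
L\Theta\ge nt\,e^{\kappa\theta}-n(t+n+1).
\]
Let $\eta$ be a compactly supported Lipschitz function. Since $g$ is K\"ahler,
integration by parts gives
\begin{align*}
\int\eta^2e^\Theta L\Theta\,d\mu
&=-\int e^\Theta\big(\eta^2|\partial\Theta|_g^2
+2\eta\re\langle\partial\eta,\partial\Theta\rangle_g\big)\,d\mu\\
&\le\int|\partial\eta|_g^2\,e^\Theta\,d\mu .
\end{align*}
By completeness we may let $\eta$ increase to $1$ with
$\sup|\partial\eta|_g\to0$. We obtain
\[
M(t+\kappa)\le\Big(1+\frac{n+1}t\Big)M(t).
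\]
By induction, $M(t_0+m\kappa)=O(m^n)$ as $m\to\infty$. If $\theta$ were
positive somewhere, $M$ would grow exponentially. Hence $\theta\equiv0$.

Equality now holds in \eqref{Ltheta}, and therefore in \eqref{LQ}. So $g=g_E$
is a complete K\"ahler metric of constant holomorphic sectional curvature
$-4$, and the universal cover of $\Omega$ is the ball.
\end{proof}

\end{document}
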